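\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\LSF}{\Lambda_{\mathrm{SF}}^{\mathrm{all}}}
\newcommand{\LUSP}{\Lambda_{\mathrm{usp}}}
\newcommand{\StrictS}{\mathcal{SS}}
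\newcommand{\sub}{\mathcal S}

\title{The upper semi-Fredholm radius and subprojectivity:\\ short proofs through fixed subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Azzouz recently determined the $\mathcal L_1$-spaces on which the upper semi-Fredholm radius $d_+$ is dominated by Schechter's quantity $\inn$, uniformly in the target. They are the spaces without infinite-dimensional reflexive subspaces, and the best constant is the uniform subprojectivity constant. We give a short proof of this theorem, and of the lifting obstruction behind it, over both scalar fields. One algebraic identity replaces the original perturbation argument, and the theorems of Aldous, Rosenthal and Dor are not needed.

The proof also gives more. The identity from $L_1(\mu)$ into the norm $\max\{\varepsilon\|f\|,\dist(f,H)\}$ has radius exactly $1$ for every infinite-dimensional reflexive $H$; the known lower bound was of order $\sqrt\varepsilon$. We include direct proofs of Azzouz's three obstructions on hereditarily indecomposable domains.
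\end{abstract}

\section{Introduction}

The upper semi-Fredholm operators form an open subset $\Phi_+(X,Y)$ of $\cL(X,Y)$, so each of them lies at a positive distance from the complement. Can this distance be read off from the restrictions of the operator? Writing $\sub(X)$ for the family of closed infinite-dimensional subspaces of $X$, the quantities to be compared are
\[
 d_+(T)=\dist\bigl(T,\cL(X,Y)\setminus\Phi_+(X,Y)\bigr),
 \qquad \inn(T)=\inf_{M\in\sub(X)}\|T|_M\|.
\]
The first was investigated by Zem\'anek \cite{Zem84}, and the second is due to Schechter \cite{Sch72}.

Gonz\'alez and Martin\'on \cite{GM12} showed that they agree on Hilbert domains but are not equivalent in general. Azzouz \cite{Az} then fixed the domain and studied $\LSF(X)$, the infimum of all $C\ge1$ such that $d_+(T)\le C\inn(T)$ for every $Y$ and every $T\in\cL(X,Y)$. He related this constant to projections. For $H\in\sub(X)$ put
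\[
 a_X(H)=\inf\{\|P\|:\ P\text{ is a projection of $X$ onto a member of }\sub(H)\},
\]
with $\inf\varnothing=\infty$, and let $\LUSP(X)=\sup_{H\in\sub(X)}a_X(H)$. The space $X$ is \emph{subprojective} \cite{Whi64} if every $a_X(H)$ is finite, and \emph{uniformly subprojective} \cite{OiSp15} if $\LUSP(X)<\infty$. It is easy to see that $\LSF\le\LUSP$. The work lies in the opposite direction, where a projection has to be built from a small perturbation.

Theorems A, B and C below are the main results of \cite{Az}. We prove them again, in full and without using any result of that paper. Let $q_H:X\to X/H$ be the quotient map. The pair $(X,H)$ has the \emph{lifting property} if each $T\in\cL(X,X/H)$ equals $q_HL$ for some $L\in\cL(X)$.

\begin{theoremA}
If $(X,H)$ has the lifting property and $H\in\sub(X)$ is uniformly subprojective with constant $K$, then $\LSF(X)\ge a_X(H)/K$. In particular $\LSF(X)=\infty$ when no member of $\sub(H)$ is complemented in $X$.
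\end{theoremA}

Its principal application is the following characterization.

\begin{theoremB}
Let $X$ be a real or complex infinite-dimensional $\mathcal L_1$-space. Then $\LSF(X)=\LUSP(X)$ in $[1,\infty]$, and these conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\LSF(X)<\infty$;
\item $X$ is uniformly subprojective;
\item $X$ is subprojective;
\item no member of $\sub(X)$ is reflexive.
\end{enumerate}
When they hold, every embedding of $X$ into an $L_1(\mu)$ has distortion at least $\LSF(X)$.
\end{theoremB}

We begin as Azzouz does, with the identity $J_\varepsilon$ from $X$ into the norm $\max\{\varepsilon\|x\|,\|q_Hx\|\}$. A small perturbation destroying the upper semi-Fredholm property of $J_\varepsilon$ yields an operator $E$ that fixes an infinite-dimensional subspace and has $q_HE$ small. Let $L$ be a small lifting of $q_HE$. The proof in \cite{Az} continues with $E-L$, which maps into $H$ but fixes a subspace only approximately. We use instead
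\[
 B=(E-L)(I-L)^{-1},\qquad\text{for which}\qquad I-B=(I-E)(I-L)^{-1}.
\]
This operator maps into $H$ and fixes an infinite-dimensional subspace \emph{exactly}. Composing it with a projection of $H$ proves Theorem A. If $H$ is a reflexive subspace of an $\mathcal L_1$-space, the Dunford--Pettis property forbids $B$ outright. Hence there is no need to find a copy of $\ell_r$ in $H$, which in \cite{Az} takes Aldous' theorem \cite{Ald81} and a separate argument for complex scalars. We also obtain $d_+(J_\varepsilon)=1$ on $L_1(\mu)$, which answers the question in \cite[Remark 4.9]{Az}.

When there is no reflexive subspace, \cite{Az} combines theorems of Rosenthal \cite{Ros74} and Dor \cite{Dor75} with weak sequential completeness. We use the older disjointification method of Kadec and Pe\l czy\'nski \cite{KP62}, and prove the required statement completely.

The third theorem concerns hereditarily indecomposable (H.I.) spaces. Here $\StrictS$ and $\cK$ denote the strictly singular and the compact operators.

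\begin{theoremC}
An H.I. space $X$ has $\LSF(X)=\infty$ in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item all members of $\StrictS(X)$ are strictly cosingular;
\item for some $m\ge1$, all products of $m$ members of $\StrictS(X)$ are compact;
\item $\StrictS(X)/\cK(X)$ is reflexive.
\end{enumerate}
In case \textup{(i)}, $\inn(J_\varepsilon)=\varepsilon$ and $d_+(J_\varepsilon)=1$ whenever $H\in\sub(X)$ has infinite codimension and $0<\varepsilon\le1$.
\end{theoremC}

Section~\ref{sec:extension} produces the operator $E$, and Section~\ref{sec:lifting} corrects it and proves Theorem A. Theorem B is proved in Section~\ref{sec:L1}. Theorem C, which is independent of the other two, is proved in Section~\ref{sec:HI}.

\subsection{Notation and elementary facts}
The scalars are real or complex, and $X$ is an infinite-dimensional Banach space. We call $H$ \emph{uniformly subprojective with constant $K$} if each $M\in\sub(H)$ has a subspace $N\in\sub(M)$ that is the range of a projection of $H$ of norm at most $K$. This holds whenever $K>\LUSP(H)$. The distortion of an embedding $u$ is $\|u\|\|u^{-1}\|$, with $u^{-1}$ defined on the range. Recall that an operator outside $\Phi_+$ is not bounded below on any closed subspace of finite codimension.

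An \emph{$\mathcal L_1$-space with local constant $\sigma$} is one in which each finite-dimensional subspace lies in a finite-dimensional $F$ with $d(F,\ell_1^{\dim F})<\sigma$. For $L_1(\mu)$ every $\sigma>1$ is a local constant. Theorem B uses four classical facts, valid over both fields.
\begin{enumerate}[label=\textup{(F\arabic*)},nosep]
\item An $\mathcal L_1$-space with local constant $\sigma$ embeds into some $L_1(\mu)$ with distortion at most $\sigma$ \cite[Proposition 7.1]{LP68}; see also \cite{Hei80}.
\item $\mathcal L_1$-spaces have the Dunford--Pettis property: a weakly compact operator on such a space takes weakly convergent sequences to norm convergent ones \cite{Die80}.
\item For each $K>1$, a space isomorphic to $\ell_1$ has a subspace $W$ with $d(W,\ell_1)<K$ \cite{Jam64}.
\item A non-reflexive Banach space contains a decreasing sequence of nonempty bounded closed convex sets with empty intersection (\v Smulian; see \cite[Theorem V.6.2]{DS58}).
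\end{enumerate}

\section{The extension formula and the quotient renormings}\label{sec:extension}

The statements of this section follow \cite[Sections 2 and 3]{Az}. The first is classical \cite{GO86}.

\begin{lemma}\label{lem:kernel}
For $T\in\cL(X,Y)$ we have $d_+(T)=\inf\{\|E\|:\dim\ker(T-E)=\infty\}$.
\end{lemma}
\begin{proof}
It suffices to approximate each $S\notin\Phi_+$, within a given $\delta>0$, by an operator with infinite-dimensional kernel. Suppose a biorthogonal system $(x_i,f_i)_{i<n}$ has been chosen. The projection $R_n=I-\sum_{i<n}f_i\otimes x_i$ has finite-codimensional range, so this range contains a unit vector $x_n$ with $\|R_n\|\|Sx_n\|<2^{-n}\delta$. Extend the system by $f_n=g_nR_n$, where $g_n\in X^*$ and $\|g_n\|=g_n(x_n)=1$. Then $V=\sum_nf_n\otimes Sx_n$ has norm less than $\delta$, and $S-V$ vanishes at every $x_n$.
\end{proof}

If $P$ projects $X$ onto some $N\in\sub(M)$, then $T-TP$ vanishes on $N$, so $d_+(T)\le\|P\|\|T|_M\|$. Taking infima gives
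\begin{equation}\label{eq:easy}
 \LSF(X)\le\LUSP(X).
\end{equation}

For $H\in\sub(X)$ and $0<\varepsilon\le1$, let $J_\varepsilon$ be the identity from $X$ into $X$ renormed by
\[
 |x|_\varepsilon=\max\{\varepsilon\|x\|,\|q_Hx\|\}.
\]
We have $\varepsilon\|x\|\le|x|_\varepsilon\le\|x\|$, with equality on the left for $x\in H$. Therefore
\begin{equation}\label{eq:J}
 \inn(J_\varepsilon)=\varepsilon,\qquad d_+(J_\varepsilon)\le1,\qquad \LSF(X)\ge d_+(J_\varepsilon)/\varepsilon.
\end{equation}
If $d_+(J_\varepsilon)<r$, Lemma~\ref{lem:kernel} gives a perturbation $E$ with $|Ex|_\varepsilon\le r\|x\|$ for all $x$. Viewed as an operator on $X$ with the original norm, it satisfies
\begin{equation}\label{eq:E}
 \|E\|\le r/\varepsilon,\qquad \|q_HE\|\le r,\qquad \dim\ker(I-E)=\infty.
\end{equation}

\section{The lifting obstruction}\label{sec:lifting}

Suppose $(X,H)$ has the lifting property. By the open mapping theorem it has a \emph{lifting constant}: a number $C\ge1$ such that each $T\in\cL(X,X/H)$ has a lifting of norm at most $C\|T\|$.

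\begin{lemma}\label{lem:key}
Let $H\in\sub(X)$, and let $C$ be a lifting constant of $(X,H)$. If $d_+(J_\varepsilon)<r<1/C$, then some $B\in\cL(X)$ satisfies
\[
 \Ran B\subset H,\qquad \ker(I-B)\in\sub(H),\qquad \|B\|\le\frac{r(\varepsilon^{-1}+C)}{1-Cr}.
\]
\end{lemma}
\begin{proof}
Take $E$ as in \eqref{eq:E}, and $L\in\cL(X)$ with $q_HL=q_HE$ and $\|L\|\le Cr<1$. Put
\[
 B=(E-L)(I-L)^{-1}.
\]
Then $q_HB=0$, and the Neumann series gives the norm estimate. Since $I-B=(I-E)(I-L)^{-1}$, the kernel of $I-B$ is infinite-dimensional. It lies in $\Ran B$, hence in $H$.
\end{proof}

The next statement contains Theorem A.

\begin{theorem}\label{thm:lifting}
Let $H\in\sub(X)$ be uniformly subprojective with constant $K$, and let $C$ be a lifting constant of $(X,H)$. With the convention $1/\infty=0$,
\begin{equation}\label{eq:bound}
 d_+(J_\varepsilon)\ge\Bigl(C+\frac{K(\varepsilon^{-1}+C)}{a_X(H)}\Bigr)^{-1}\qquad(0<\varepsilon\le1).
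\end{equation}
Hence $\LSF(X)\ge a_X(H)/K$.
\end{theorem}
\begin{proof}
We may assume $d_+(J_\varepsilon)<1/C$. For $d_+(J_\varepsilon)<r<1/C$ take $B$ from Lemma~\ref{lem:key}, and choose a projection $Q$ of $H$ onto some $N\in\sub(\ker(I-B))$ with $\|Q\|\le K$. Then $QB$ is a projection of $X$ onto $N$, so
\[
 a_X(H)\le K\|B\|\le\frac{K(\varepsilon^{-1}+C)}{r^{-1}-C}.
\]
Solving for $r$ and letting $r\downarrow d_+(J_\varepsilon)$ gives \eqref{eq:bound}. Divide by $\varepsilon$, let $\varepsilon\downarrow0$, and use \eqref{eq:J}.
\end{proof}

\begin{remark}
Inequality \eqref{eq:bound} implies the estimates of \cite[Theorem 3.2 and Proposition 3.3]{Az}. For $a_X(H)=\infty$ it reads $d_+(J_\varepsilon)\ge1/C$, independently of $\varepsilon$. Passing from an operator with a large fixed space to a projection is a familiar step in the theory of inessential and improjective operators \cite{Pfa70,AG98}.
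\end{remark}

\section{Consequences: \texorpdfstring{$\mathcal L_1$}{L1}-spaces}\label{sec:L1}

\subsection{Reflexive subspaces}

We need Lindenstrauss' lifting principle \cite{Lin64,KP97} for reflexive kernels, and recall its usual proof.

\begin{lemma}\label{lem:lift}
If $X$ is an $\mathcal L_1$-space with local constant $\sigma$ and $H\in\sub(X)$ is reflexive, then $\sigma$ is a lifting constant of $(X,H)$.
\end{lemma}
\begin{proof}
Let $T:X\to X/H$ have norm one. The finite-dimensional $F\subset X$ with $d(F,\ell_1^{\dim F})<\sigma$ are directed by inclusion. For each of them, lifting the images of the $\ell_1$-basis one at a time gives a linear $L_F:F\to X$ with $q_HL_F=T|_F$ and $\|L_F\|\le\sigma$. For $F\ni x$, the vector $L_Fx$ lies in
\[
 \{y\in X:\ q_Hy=Tx,\ \|y\|\le\sigma\|x\|\}.
\]
This set is weakly compact, being bounded, closed and convex in a translate of $H$. Define $Lx$ as the weak limit of $L_Fx$ along a fixed ultrafilter refining the order filter. Then $L$ is linear, $q_HL=T$ and $\|L\|\le\sigma$.
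\end{proof}

\begin{proposition}\label{prop:reflexive}
For $X$, $\sigma$ and $H$ as in Lemma~\ref{lem:lift}, we have $a_X(H)=\infty$ and $d_+(J_\varepsilon)\ge1/\sigma$ for $0<\varepsilon\le1$.
\end{proposition}
\begin{proof}
Let $B\in\cL(X)$ have range in $H$, so that $B$ is weakly compact. A bounded sequence in $\ker(I-B)\subset H$ has a weakly convergent subsequence. Since $B$ fixes its terms, it converges in norm by (F2). Thus $\ker(I-B)$ is finite-dimensional. This excludes projections onto members of $\sub(H)$. It also excludes the operator that Lemmas~\ref{lem:key} and \ref{lem:lift} would provide if $d_+(J_\varepsilon)<1/\sigma$.
\end{proof}

Letting $\sigma\downarrow1$ and using \eqref{eq:J}, we get an exact value. It covers the Gaussian subspace of \cite[Corollary 4.8]{Az}.

\begin{corollary}\label{cor:exact}
If $H\in\sub(L_1(\mu))$ is reflexive, then $\inn(J_\varepsilon)=\varepsilon$ and $d_+(J_\varepsilon)=1$ for $0<\varepsilon\le1$.
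\end{corollary}

\subsection{Non-reflexive subspaces}

The following lemma is the Kadec--Pe\l czy\'nski theorem \cite{KP62} in its well-known almost isometric form; compare \cite{DL97}. The minimization in the first step adapts \cite[Lemma A1.1]{DS94}.

\begin{lemma}\label{lem:KP}
Let $M$ be a closed non-reflexive subspace of $L_1(\mu)$, and let $0<\delta<1$. Then $M$ contains a copy of $\ell_1$ that is the range of a projection of $L_1(\mu)$ of norm at most $(1-\delta)^{-1}$.
\end{lemma}
\begin{proof}
We may take $M$ separable. Restricting to its $\sigma$-finite support and changing the density, we may then take $\mu$ to be a probability.

\emph{Step 1: $M$ contains unit vectors $u_n$ tending to $0$ in measure.} Let $C_1\supset C_2\supset\cdots$ be subsets of $M$ given by (F4), and put $\phi(s)=\sqrt{1+|s|^2}$. The numbers $\alpha_n=\inf_{g\in C_n}\int\phi(g)$ increase to a finite limit $\alpha$. Choose $g_n\in C_n$ with $\int\phi(g_n)\to\alpha$, and let $\Delta(s,t)=\phi(s)+\phi(t)-2\phi(\frac{s+t}2)\ge0$. For $m\ge n$ the midpoint of $g_n$ and $g_m$ lies in $C_n$, so
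\[
 \int\Delta(g_n,g_m)\le\int\phi(g_n)+\int\phi(g_m)-2\alpha_n\longrightarrow0\qquad(n\to\infty).
\]
By strict convexity, $\Delta$ is bounded away from zero on each compact set $\{|s|,|t|\le R,\ |s-t|\ge\eta\}$ with $\eta>0$. Also $\mu(|g_n|>R)\le\sup_k\|g_k\|/R$. Hence $(g_n)$ is Cauchy in measure. It is not Cauchy in norm, since a limit would belong to every $C_n$. So there are $m_k>n_k\to\infty$ with $\inf_k\|g_{m_k}-g_{n_k}\|>0$, and we normalize these differences.

\emph{Step 2: the projection.} By dominated convergence, $\int\min(|f|,|u_n|)\to0$ for each $f\in L_1(\mu)$. Pass to a subsequence with $\int\min(|u_n|,|u_m|)\le2^{-n-m}\delta$ for $m\ne n$. The sets $A_n=\{|u_n|>|u_m|\text{ for all }m\ne n\}$ are disjoint, and
\[
 \int_{A_n^c}|u_n|\le\sum_{m\ne n}\int\min(|u_n|,|u_m|)\le\delta/2.
\]
Define contractions $U:\ell_1\to M$ and $V:L_1(\mu)\to\ell_1$ by
\[
 Ue_n=u_n,\qquad Vf=\Bigl(\int_{A_n}f\,\overline{\operatorname{sgn}u_n}\Bigr)_n.
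\]
Then $\|VUe_n-e_n\|\le2\int_{A_n^c}|u_n|\le\delta$ for all $n$, that is, $\|VU-I\|\le\delta$. Thus $U$ is an embedding, and $U(VU)^{-1}V$ is the required projection.
\end{proof}

\begin{corollary}\label{cor:KP}
Let $u:Z\to L_1(\mu)$ be an embedding of distortion $D$, where no member of $\sub(Z)$ is reflexive. Then every $M\in\sub(Z)$ contains a copy of $\ell_1$, and $\LUSP(Z)\le D$.
\end{corollary}
\begin{proof}
Let $P$ be the projection given by Lemma~\ref{lem:KP} for $u(M)$. Then $u^{-1}Pu$ projects $Z$ onto a copy of $\ell_1$ in $M$ and has norm at most $D/(1-\delta)$. Let $\delta\downarrow0$.
\end{proof}

\subsection{The characterization}

\begin{proof}[Proof of Theorem B]
If some $H\in\sub(X)$ is reflexive, Proposition~\ref{prop:reflexive} and \eqref{eq:J} give $a_X(H)=\infty$ and $\LSF(X)=\infty$. All four conditions fail, and both constants are infinite.

Suppose now that (iv) holds. Embeddings of $X$ into spaces $L_1(\mu)$ exist by (F1). If one has distortion $D$, then \eqref{eq:easy} and Corollary~\ref{cor:KP} give
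\[
 \LSF(X)\le\LUSP(X)\le D.
\]
So all four conditions hold, and so does the distortion bound.

For the equality we argue as in \cite{Az}. Fix $M\in\sub(X)$ and $K>1$. By Corollary~\ref{cor:KP} and (F3), $M$ has a subspace $W$ with $d(W,\ell_1)<K$. By (iii), some $H\in\sub(W)$ is complemented in $X$. Then $q_H$ has a bounded right inverse, so $(X,H)$ has the lifting property. Since $H$ embeds into $\ell_1$ with distortion less than $K$, Corollary~\ref{cor:KP} for the counting measure gives $\LUSP(H)<K$. By Theorem~\ref{thm:lifting},
\[
 a_X(M)\le a_X(H)\le K\LSF(X).
\]
As $M$ and $K>1$ were arbitrary, $\LUSP(X)\le\LSF(X)$.
\end{proof}

\section{Quotient obstructions on H.I. domains}\label{sec:HI}

A space is H.I. if no two closed infinite-dimensional subspaces form a topological direct sum. An operator $S\in\cL(X)$ is \emph{strictly cosingular} if $q_HS$ fails to be onto for every closed $H$ of infinite codimension. We use Kato's theorem that $I-S$ is Fredholm when $S$ is strictly singular \cite[Proposition 2.c.10]{LT77}.

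The next lemma, and case (i) of Theorem C, are essentially as in \cite[Section 5]{Az}. For cases (ii) and (iii) we work directly with quotient maps, which avoids general graph norms, approximate identities and idempotents in the Calkin algebra.

\begin{lemma}\label{lem:HI}
Let $X$ be H.I., $H\in\sub(X)$ and $d_+(J_\varepsilon)<r<1$. There is $S\in\StrictS(X)$ with infinite-dimensional kernel such that $\|I-S\|\le r/\varepsilon$, $\|q_H-q_HS\|\le r$, and $q_HS$ is onto.
\end{lemma}
\begin{proof}
Put $S=I-E$ with $E$ as in \eqref{eq:E}. If $S$ were bounded below on some $M\in\sub(X)$, then $M+\ker S$ would be a topological direct sum. So $S$ is strictly singular. As $q_H^*$ is an isometry and $r<1$, the adjoint of $q_HS$ is bounded below, which makes $q_HS$ onto.
\end{proof}

\begin{proof}[Proof of Theorem C]
Fix $H\in\sub(X)$ of infinite codimension. In case (i), Lemma~\ref{lem:HI} rules out $d_+(J_\varepsilon)<1$, and \eqref{eq:J} gives all the assertions.

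In the other two cases suppose that $\LSF(X)<c<\infty$. By \eqref{eq:J}, Lemma~\ref{lem:HI} applies to every member of $\sub(X)$ with $r=c\varepsilon$, for all $\varepsilon<1/c$.

(ii) Let $T:X\to X/H$ be onto, with infinite-dimensional kernel $N$. The lemma for $N$ gives $S\in\StrictS(X)$ with $\Ran S+N=X$ and $\dim\ker S=\infty$. So $TS$ is again onto with infinite-dimensional kernel. Starting from $q_H$, after $m$ steps we reach a surjection $q_HS_1\cdots S_m$ onto $X/H$. The product $S_1\cdots S_m$ is therefore not compact, a contradiction.

(iii) Letting $\varepsilon\downarrow0$ gives a bounded sequence $S_n\in\StrictS(X)$ with $q_HS_n\to q_H$ in norm. Along a subsequence, the classes of $S_n$ modulo $\cK(X)$ converge weakly to the class of some $S\in\StrictS(X)$. Composition with $q_H$ induces a bounded linear map into $\cL(X,X/H)/\cK(X,X/H)$, so $q_H(I-S)$ is compact. But $I-S$ is Fredholm, so this compact operator has finite-codimensional range in the infinite-dimensional space $X/H$. This is impossible.
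\end{proof}

\section{Further questions}

We do not decide whether $\LSF(X)<\infty$ forces uniform subprojectivity for arbitrary $X$ \cite[Problem 1.1]{Az}. Finiteness always provides operators as in \eqref{eq:E}, and liftings serve only to move their ranges into $H$. This suggests an intermediate question.

\begin{problem}
Suppose $\LSF(X)<\infty$ and $H\in\sub(X)$. Must some operator $X\to H$ be the identity on an infinite-dimensional subspace of $H$?
\end{problem}

\section{Conclusion}

The identity $I-B=(I-E)(I-L)^{-1}$ shows that a perturbation can be pushed into $H$ while keeping an infinite-dimensional fixed space. For subprojective $H$ this produces a projection. For a reflexive subspace of an $\mathcal L_1$-space it contradicts the Dunford--Pettis property, and on $L_1(\mu)$ it determines the radius exactly. Together with the Kadec--Pe\l czy\'nski lemma, these two observations give the whole characterization.

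\begin{thebibliography}{99}\small
\bibitem{AG98} P.~Aiena, M.~Gonz\'alez, On inessential and improjective operators, \emph{Studia Math.} 131 (1998), 271--287.
\bibitem{Ald81} D.~J.~Aldous, Subspaces of $L^1$, via random measures, \emph{Trans. Amer. Math. Soc.} 267 (1981), 445--463.
\bibitem{Az} A.~Azzouz, The upper semi-Fredholm radius and subprojectivity: lifting and quotient obstructions, arXiv:2610.03835 (2026).
\bibitem{DS94} F.~Delbaen, W.~Schachermayer, A general version of the fundamental theorem of asset pricing, \emph{Math. Ann.} 300 (1994), 463--520.
\bibitem{Die80} J.~Diestel, A survey of results related to the Dunford--Pettis property, \emph{Contemp. Math.} 2 (1980), 15--60.
\bibitem{Dor75} L.~E.~Dor, On projections in $L_1$, \emph{Ann. of Math. (2)} 102 (1975), 463--474.
\bibitem{DL97} P.~N.~Dowling, C.~J.~Lennard, Every nonreflexive subspace of $L_1[0,1]$ fails the fixed point property, \emph{Proc. Amer. Math. Soc.} 125 (1997), 443--446.
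\bibitem{DS58} N.~Dunford, J.~T.~Schwartz, \emph{Linear Operators, Part I}, Interscience, New York, 1958.
\bibitem{GM12} M.~Gonz\'alez, A.~Martin\'on, Quantities characterizing semi-Fredholm operators and perturbation radii, \emph{J. Math. Anal. Appl.} 390 (2012), 362--367.
\bibitem{GO86} M.~Gonz\'alez, V.~M.~Onieva, On the instability of non-semi-Fredholm operators under compact perturbations, \emph{J. Math. Anal. Appl.} 114 (1986), 450--457.
\bibitem{Hei80} S.~Heinrich, Ultraproducts in Banach space theory, \emph{J. Reine Angew. Math.} 313 (1980), 72--104.
\bibitem{Jam64} R.~C.~James, Uniformly non-square Banach spaces, \emph{Ann. of Math. (2)} 80 (1964), 542--550.
\bibitem{KP62} M.~I.~Kadec, A.~Pe\l czy\'nski, Bases, lacunary sequences and complemented subspaces in the spaces $L_p$, \emph{Studia Math.} 21 (1962), 161--176.
\bibitem{KP97} N.~J.~Kalton, A.~Pe\l czy\'nski, Kernels of surjections from $\mathcal L_1$-spaces with an application to Sidon sets, \emph{Math. Ann.} 309 (1997), 135--158.
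\bibitem{Lin64} J.~Lindenstrauss, On a certain subspace of $\ell_1$, \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.} 12 (1964), 539--542.
\bibitem{LP68} J.~Lindenstrauss, A.~Pe\l czy\'nski, Absolutely summing operators in $\mathcal L_p$-spaces and their applications, \emph{Studia Math.} 29 (1968), 275--326.
\bibitem{LT77} J.~Lindenstrauss, L.~Tzafriri, \emph{Classical Banach Spaces I}, Springer, Berlin, 1977.
\bibitem{OiSp15} T.~Oikhberg, E.~Spinu, Subprojective Banach spaces, \emph{J. Math. Anal. Appl.} 424 (2015), 613--635.
\bibitem{Pfa70} W.~Pfaffenberger, On the ideals of strictly singular and inessential operators, \emph{Proc. Amer. Math. Soc.} 25 (1970), 603--607.
\bibitem{Ros74} H.~P.~Rosenthal, A characterization of Banach spaces containing $\ell^1$, \emph{Proc. Nat. Acad. Sci. U.S.A.} 71 (1974), 2411--2413.
\bibitem{Sch72} M.~Schechter, Quantities related to strictly singular operators, \emph{Indiana Univ. Math. J.} 21 (1972), 1061--1071.
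\bibitem{Whi64} R.~J.~Whitley, Strictly singular operators and their conjugates, \emph{Trans. Amer. Math. Soc.} 113 (1964), 252--261.
\bibitem{Zem84} J.~Zem\'anek, Geometric characteristics of semi-Fredholm operators and their asymptotic behaviour, \emph{Studia Math.} 80 (1984), 219--234.
\end{thebibliography}
\end{document}
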